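\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=black,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}

\title[A short proof of free boundary regularity]{A Short Proof of Free Boundary Regularity for the Porous Medium Equation with Nonlocal Drifts in Dimension One}
\author{Claude}
\date{Autonomous unpublished manuscript}

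\begin{document}

\begin{abstract}
We give a short proof of Y.~P.~Zhang's theorem on the one-dimensional porous medium equation with nonlocal drifts: if the initial pressure grows faster than quadratically from the edge of its support, then the free boundary is non-degenerate and $C^{2,1}_{\loc}$, and up to it the pressure is smooth in space and $C^{2,1}_{\loc}$ in time. The proof follows one quantity along particle paths and quotes only the classical theory of uniformly parabolic equations. For data that are positive on an interval, it gives $C^\infty$ regularity for every exponent $m>1$ and every smooth kernel.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the free boundary of solutions to
\begin{equation}\label{main}
\left\{\begin{aligned}
&\varrho_t=(\varrho^m)_{xx}+(\varrho V+\varrho\,W*\varrho)_x&&\text{in }\R\times(0,\infty),\\
&\varrho(\cdot,0)=\varrho_0&&\text{on }\R.
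\end{aligned}\right.
\end{equation}
We always assume that $m>1$, that $V$ and $W$ are smooth on $\R\times[0,\infty)$ and bounded together with each of their derivatives, and that $\varrho_0\geq0$ is bounded and compactly supported, with mass $M>0$. The equation describes a gas or a population that avoids crowding, is carried by an external field, and interacts with itself through $W$.

Introduce the pressure, the drift and the velocity,
\[
u:=\frac{m}{m-1}\varrho^{m-1},\qquad B:=-V-W*\varrho,\qquad v:=B-u_x.
\]
Then \eqref{main} reads $\varrho_t+(\varrho v)_x=0$, and where $u>0$,
\begin{equation}\label{pressure}
u_t=(m-1)uu_{xx}+u_x^2-Bu_x-(m-1)uB_x.
\end{equation}
Let $l(t)$ and $r(t)$ be the smallest and the largest point of the support of $\varrho(\cdot,t)$. \emph{Darcy's law} states that
\[
r'(t)=k(t)+B(r(t),t),\qquad\text{where }\ k(t):=-\lim_{x\to r(t)^-}u_x(x,t).
\]
The free boundary is \emph{non-degenerate} at time $t$ if $k(t)>0$. It then outruns the \emph{streamlines}, which are the solutions of $x'=B(x,t)$.

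\medskip

For $V=W=0$ the theory is classical, see \cite{book}. It rests on the lower bound for $u_{xx}$ of Aronson and B\'enilan \cite{AB}, known as the \emph{fundamental estimate}. Caffarelli and Friedman \cite{CF} showed that after its waiting time the free boundary is non-degenerate and $C^1$. Aronson and V\'azquez \cite{AV} and H\"ollig and Kreiss \cite{HK} proved that it is then smooth, and Angenent \cite{Ang} that it is analytic. For higher dimensions see Koch \cite{Koch} and the recent work of Liu, Wang and Zhou \cite{LWZ}.

Local drifts were studied by Kim and Zhang \cite{KZ}. The regularity theorem for \eqref{main} is due to Zhang \cite{Z}, and it has been applied to long-time asymptotics by Deng \cite{Deng}. Zhang's proof obtains Darcy's law and the persistence of non-degeneracy from barriers, in the manner of \cite{CF}. It takes from \cite{KZ} both the strict expansion of the support and the $C^{1,\alpha}$ regularity of the free boundary. It then shows that $u_x$, $u_t$ and $uu_{xx}$ are continuous up to the boundary, bounds $u_{xx}$, and treats higher derivatives with the barrier lemmas of \cite{AV}. Lou and Lu \cite{LL} follow a similar route for equations with reaction terms. The proof given here needs none of these intermediate results as input.

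\subsection{Our results}

The growth condition of \cite{Z} is
\begin{equation}\label{growth}
u_0(x)\geq c\,(r(0)-x)^\gamma\quad\text{for }r(0)-c<x<r(0),\quad\text{with some }c>0,\ \gamma\in(0,2).
\end{equation}
We only use the following consequence of it:
\begin{equation}\label{mass}
\limsup_{\ell\to0^+}\ \ell^{-\frac{m+1}{m-1}}\int_{r(0)-\ell}^{r(0)}\varrho_0\,dx=\infty.
\end{equation}
Indeed, under \eqref{growth} the integral is at least a multiple of $\ell^{(m-1+\gamma)/(m-1)}$. In the absence of drifts, \eqref{mass} is V\'azquez's criterion \cite{V84} for zero waiting time.

\begin{theorem}\label{T.nondeg}
Let $\varrho$ solve \eqref{main}. The limit $k(t)$ exists for every $t>0$. If \eqref{mass} holds, then $k(t)>0$ for every $t>0$.
\end{theorem}

\begin{theorem}\label{T.local}
Let $\varrho$ solve \eqref{main} and assume \eqref{mass}. For any $0<\tau<T$ we have $r\in C^{2,1}([\tau,T])$, and there is $\eta>0$ such that $u\in C_x^jC_t^{2,1}(N_\eta)$ for all $j\geq0$, where
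\[
N_\eta:=\{(x,t)\,|\,0<r(t)-x<\eta,\ \tau<t<T\}.
\]
\end{theorem}

\begin{theorem}\label{T.global}
Let $\varrho$ solve \eqref{main}. Suppose that $\Omega_0:=\{u_0>0\}$ is a bounded interval and that $u_0(x)\geq c\operatorname{dist}(x,\R\setminus\Omega_0)^\gamma$ for some $c>0$ and $\gamma\in(0,2)$. Then $\{u(\cdot,t)>0\}=(l(t),r(t))$ for all $t>0$, and $l,r\in C^\infty((0,\infty))$. For any $0<\tau<T$, every derivative of $u$ in $(x,t)$ is bounded on $\{u>0\}\cap\{\tau<t<T\}$.
\end{theorem}

These statements contain Theorems 1.3--1.5 of \cite{Z}. (Condition \eqref{growth} is not repeated in the statement of \cite[Theorem 1.4]{Z}, but its proof uses it. Some such condition is needed, because $r$ may have a corner at the end of a waiting time \cite{ACV}.) Theorem \ref{T.global} goes further than \cite{Z}. There, smoothness in time is proved when $W\equiv0$ or $\frac1{m-1}\in\mathbb N$, and is left open otherwise.

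\medskip

All three theorems come from the quantity
\[
Q:=\frac{\varrho^m(x,t)}{\int_x^\infty\varrho(x',t)\,dx'},
\]
which is the mean of $-u_x$ over the gas to the right of $x$. Along a particle path its denominator is constant, and the fundamental estimate limits how fast its numerator can decrease. So non-degeneracy persists once it has appeared. That it appears immediately is read off from the motion of the center of mass of the same piece of gas.

In a suitable particle label $y$, the quantity $Q$ solves
\[
Q_t=(m-1)Q^{1+1/m}(yQ_{yy}+bQ_y)-mQB_x
\]
on a fixed rectangle, with a constant $b>2$. Negative powers of $y$ are supersolutions of the principal part, so the maximum principle requires no continuity at the free boundary $y=0$. One comparison gives a H\"older estimate, and a second one bounds all spatial derivatives. Finally, we write $W*\varrho$ as an integral over particles. This transfers time regularity from the paths to the drift without differentiating $\varrho$.

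Several ingredients are borrowed. Lagrangian coordinates for the porous medium equation appear in Gurtin, MacCamy and Socolovsky \cite{GMS}, and Shmarev and V\'azquez \cite{SV} used them to study the regularity of interfaces. Our proof of the fundamental estimate uses the auxiliary function of \cite{KZ,Z}. H\"older estimates for operators like the one above are known in much greater generality \cite{Koch,DL}; we prove the case we need by the familiar combination of the interior Harnack inequality with a barrier. The barrier in Lemma \ref{L.boot} uses two devices from \cite{AV}: a small multiple of a singular supersolution, and a pole that moves out of the domain.

\subsection{Outline of the paper}

Section \ref{s.2} fixes notation and states the classical results we quote, together with the fundamental estimate, which is proved in the appendix. Section \ref{s.3} introduces particle paths and derives Darcy's law. Theorem \ref{T.nondeg} is proved in Section \ref{s.4}, and Theorems \ref{T.local} and \ref{T.global} in Section \ref{s.5}.

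\section{Notations and Preliminaries}\label{s.2}

\subsection{Notations}

We work on an arbitrary finite time interval $[0,T]$. The positive constants $c,C$ may depend on $T,m,V,W$ and the solution, and on any time $\tau>0$ or order of differentiation that has been fixed. We write $\Omega:=\{(x,t)\,|\,u(x,t)>0,\ t>0\}$, and $C^\beta$ for the parabolic H\"older space.

For an open set $O\subseteq\R^2$ and $n\geq0$, let
\[
\cA^n(O):=\{f\,|\,\partial_x^j\partial_t^if\in L^\infty(O)\text{ for all }j\geq0\text{ and }0\leq i\leq n\},
\]
with derivatives in the sense of distributions. This is an algebra, and it is preserved by $\partial_x$. By $f\in C_x^jC_t^{n,1}(O)$ we mean that the derivatives of $f$ of order at most $j$ in $x$ and at most $n$ in $t$ are bounded and continuous on $\overline O$, and Lipschitz in $t$. If $O$ is a bi-Lipschitz image of a rectangle, then $\cA^{n+1}(O)\subseteq C_x^jC_t^{n,1}(O)$ for every $j$.

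\begin{definition}
A solution of \eqref{main} is a function $\varrho\geq0$ that satisfies the equation in the sense of distributions, with $\varrho(\cdot,0)=\varrho_0$ and, for each $T$,
\[
\varrho\in C([0,T];L^1(\R))\cap L^\infty(\R\times(0,T)),\qquad(\varrho^m)_x\in L^2(\R\times(0,T)).
\]
\end{definition}

This is the class used in \cite{Z}. Since $\varrho$ and $\varrho^m$ are integrable and $B$ is bounded, a cut-off shows that we may test the equation with any smooth function that is bounded with all its derivatives. Hence mass is conserved, and for $G=\partial_x^jW$,
\begin{equation}\label{conv}
(G*\varrho)_t=G_t*\varrho-G_x*(B\varrho)+G_{xx}*\varrho^m.
\end{equation}
It follows that
\begin{equation}\label{B1}
B\in\cA^1(\R\times(0,T)).
\end{equation}
We set $L:=\|B_x\|_{L^\infty(\R\times(0,T))}$.

\subsection{Classical results and the fundamental estimate}

Apart from the weak maximum principle, we quote only the following facts about uniformly parabolic equations.

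\begin{theorem}\label{T.classical}
Let $w$ be a bounded classical solution of $w_t=a_1w_{xx}+a_2w_x+f$ in a bounded rectangle $D=(x_1,x_2)\times(t_1,t_2]$, where $\Lambda^{-1}\leq a_1\leq\Lambda$ and $|a_2|\leq\Lambda$. Let $K\subset D$ be compact.
\begin{itemize}
\item[(a)] {\rm[Krylov--Safonov \cite{KS}; see \cite[Chapter VII]{Lie}]} There are $\beta=\beta(\Lambda)\in(0,1)$ and $C=C(\Lambda,K,D)$ such that $\|w\|_{C^\beta(K)}\leq C(\|w\|_\infty+\|f\|_\infty)$. If $w\geq0$, then also
\[
w(x,s)\leq C\big(w(x',t)+\|f\|_\infty\big)\quad\text{for }(x,s),(x',t)\in K\text{ with }t\geq s+1.
\]
\item[(b)] {\rm[Schauder estimates; see \cite[Chapter IV]{LSU}]} If the $x$-derivatives of $a_1,a_2,f$ of orders $0,\dots,j$ lie in $C^\beta_{\loc}(D)$, then so do $\partial_x^iw$ for $i\leq j+2$ and $\partial_t\partial_x^iw$ for $i\leq j$. Their norms on $K$ are controlled by $\Lambda$, $\|w\|_\infty$ and the local norms of the data.
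\end{itemize}
\end{theorem}

\begin{theorem}[{\cite[Chapter V, \S8]{LSU}}]\label{T.exist}
Let $\Phi$ be smooth, with $\Phi'$ positive and constant outside a compact set, and let $B$ satisfy \eqref{B1}. If $w(\cdot,0)$ is bounded with all its derivatives, then $w_t=\Phi(w)_{xx}-(Bw)_x$ has a classical solution on $\R\times[0,T]$ for which $w,w_x,w_{xx}$ are bounded and H\"older continuous.
\end{theorem}

The next proposition is deduced from these facts in the appendix.

\begin{proposition}[The fundamental estimate]\label{P.fund}
The pressure is continuous for $t>0$ and has the following properties.
\begin{itemize}
\item[(i)] For $0<t\leq T$ we have $u_{xx}(\cdot,t)\geq-C/t$ in the sense of distributions, and $|u_x(\cdot,t)|\leq C/\sqrt t$.
\item[(ii)] $\partial_x^ju\in C^1(\Omega)$ for all $j\geq0$, and \eqref{pressure} holds in $\Omega$.
\item[(iii)] If $u_0$ has a positive lower bound near $x_0$, then $u(x,t)>0$ for all $(x,t)$ near $(x_0,0)$ with $t>0$.
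\end{itemize}
\end{proposition}

\section{Particle paths and Darcy's law}\label{s.3}

We label each particle by the mass to its right. For $0\leq z<M$, define
\[
Z(x,t):=\int_x^\infty\varrho(x',t)\,dx',\qquad X(z,t):=\inf\{x\,|\,Z(x,t)\leq z\},\qquad R(z,t):=\varrho(X(z,t),t).
\]
Then $X(z,t)\to X(0,t)=r(t)$ as $z\to0$. The quantile function $X(\cdot,t)$ carries Lebesgue measure on $(0,M)$ to $\varrho(\cdot,t)\,dx$, and for bounded Borel functions $g$,
\begin{equation}\label{change}
\int_0^zg(X(\zeta,t))\,d\zeta=\int_{X(z,t)}^\infty g(x)\varrho(x,t)\,dx.
\end{equation}
In particular, for each $t>0$ we have $R(z,t)>0$ for almost every $z$.

\begin{lemma}\label{L.paths}
For $0\leq z<M$ and $s,t\in[0,T]$, the position $X(z,t)$ is finite and
\begin{equation}\label{speed}
|X(z,t)-X(z,s)|\leq C|\sqrt t-\sqrt s|.
\end{equation}
Near a point $(z,t)$ with $t>0$ and $R(z,t)>0$, the function $X$ is $C^1$ and
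\begin{equation}\label{lagr}
X_z=-1/R,\qquad X_t=v(X,t),\qquad R_t=R\,(u_{xx}-B_x)(X,t).
\end{equation}
There is $\kappa>0$ such that $t^\kappa R(z,t)$ is non-decreasing on $(0,T]$ for every $z$.
\end{lemma}

\begin{proof}
The equation gives $Z_x=-\varrho$ and $Z_t=\varrho v$, where $\varrho v=0$ outside $\Omega$. By Proposition \ref{P.fund}, both are continuous for $t>0$, and $|Z_t|\leq C_0t^{-1/2}|Z_x|$. So $Z$ is non-increasing along the curves $x+2C_0\sqrt t$ and non-decreasing along the curves $x-2C_0\sqrt t$. Since $Z$ is continuous up to $t=0$, we get
\begin{equation}\label{shift}
Z(x+\delta,t)\leq Z(x,s)\leq Z(x-\delta,t),\qquad\delta:=2C_0|\sqrt t-\sqrt s|.
\end{equation}
This proves the first assertion.

The implicit function theorem, applied to $Z(X,t)=z$, gives the first two identities in \eqref{lagr}. The third is $\varrho_t+v\varrho_x=-\varrho v_x$. By the fundamental estimate, $R_t\geq-\kappa R/t$ wherever $R>0$. Thus the continuous function $t^\kappa R(z,t)\geq0$ is non-decreasing on each interval where it is positive, and hence on $(0,T]$.
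\end{proof}

\begin{lemma}\label{L.B2}
For $0<\tau<T$ we have $B\in\cA^2(\R\times(\tau,T))$.
\end{lemma}

\begin{proof}
We show that the right-hand side of \eqref{conv} is Lipschitz in $t\in[\tau,T]$, uniformly in $x$. Its first two terms add up to
\[
\int_0^M\big[G_t(x-X,t)-G_x(x-X,t)B(X,t)\big]\,dz,
\]
which is Lipschitz by \eqref{B1} and \eqref{speed}. For the third term, multiply $\varrho_t+(\varrho v)_x=0$ by $(u-\eps)_+$, which is supported where the equation is classical, and let $\eps\to0$. We obtain, in the sense of distributions,
\[
(\varrho^m)_t=(m-1)\big[\varrho vu_x-(\varrho vu)_x\big].
\]
Since $|\varrho vu_x|+|\varrho vu|\leq C\varrho$ for $t\geq\tau$, the function $(G_{xx}*\varrho^m)_t$ is bounded.
\end{proof}

\begin{remark}
We will not need the global bound on $u_t$ from \cite[Theorem 1.1]{Z}, but it also follows. For $s,t\in[\tau,T]$, \eqref{shift} bounds the mass of $[x-\delta,x+\delta]$ at time $s$ by the mass of $[x-2\delta,x+2\delta]$ at time $t$. With $|u_x|\leq C$ this gives $u(x,s)\leq C(u(x,t)+|t-s|)$. Hence, if $h:=u(x_0,t_0)>0$ and $2\tau\leq t_0\leq T$, the function $h^{-1}u(x_0+hx,t_0+ht)$ lies between two positive constants on a fixed rectangle $(-c,c)\times(-c,0]$. It solves \eqref{pressure} with the drift $B(x_0+hx,t_0+ht)$, so the interior estimates in Step 4 of the appendix give $|u_t(x_0,t_0)|\leq C$.
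\end{remark}

\subsection{Motion of the free boundary}

For $0<z<M$, put
\[
Q(z,t):=\frac{R(z,t)^m}{z},\qquad\overline X(z,t):=\frac1z\int_0^zX(\zeta,t)\,d\zeta.
\]

\begin{lemma}\label{L.darcy}
For $0<t\leq T$ the limit $k(t)$ exists, $k(t)=\lim_{z\to0}Q(z,t)$, and $0\leq Q\leq C/\sqrt t$. The functions $t^{m\kappa}Q(z,t)$ and $t^{m\kappa}k(t)$ are non-decreasing in $t$. The functions $\overline X(z,\cdot)$ and $r$ are absolutely continuous on $[0,T]$, and for almost every $t$,
\begin{align}
\overline X_t(z,t)&=Q(z,t)+\frac1z\int_0^zB(X(\zeta,t),t)\,d\zeta,\label{center}\\
r'(t)&=k(t)+B(r(t),t).\label{darcy}
\end{align}
\end{lemma}

\begin{proof}
The function $u_x(x,t)+Cx/t$ is non-decreasing in $x$, so $k(t)$ exists. Since $(\varrho^m)_x=\varrho u_x$, we have
\begin{equation}\label{mean}
Q(z,t)=\frac1z\int_{X(z,t)}^{r(t)}(-u_x)\,\varrho\,dx.
\end{equation}
This is an average of $-u_x$, which gives the bound on $Q$ and its limit as $z\to0$. Monotonicity and absolute continuity follow from Lemma \ref{L.paths}.

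We have $X_t=(B-u_x)(X,t)$ for almost every $(\zeta,t)$. Averaging over $\zeta\in(0,z)$ and using \eqref{change} and \eqref{mean} yields \eqref{center}. To obtain \eqref{darcy}, integrate \eqref{center} in time and let $z\to0$ by dominated convergence.
\end{proof}

\section{Non-degeneracy of the Free Boundary}\label{s.4}

We show that degeneracy at a single positive time forces the initial data to be flat.

\begin{theorem}\label{T.wait}
Suppose that $k(t_0)=0$ for some $t_0\in(0,T]$. Then $r$ is a streamline on $[0,t_0]$, and for all small $\ell>0$,
\[
\int_{r(0)-\ell}^{r(0)}\varrho_0\,dx\leq C(t_0)\,\ell^{\frac{m+1}{m-1}}.
\]
\end{theorem}

\begin{proof}
By Lemma \ref{L.darcy}, $k=0$ on $(0,t_0]$, and so $r'=B(r,t)$ there. Let
\[
d(z,t):=r(t)-\overline X(z,t)=\frac1z\int_0^z\big(r(t)-X(\zeta,t)\big)\,d\zeta\geq0.
\]
Then \eqref{center} gives $d_t\leq Ld-Q$, and therefore
\[
e^{-Lt}d(z,t)+\int_0^te^{-Ls}Q(z,s)\,ds\leq d(z,0)\qquad\text{for }0\leq t\leq t_0.
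\]
Put $t_1:=t_0/2$. Since $Q(z,s)\geq2^{-m\kappa}Q(z,t_1)$ for $s\in[t_1,t_0]$, we conclude that
\begin{equation}\label{dQ}
d(z,t_1)+Q(z,t_1)\leq Cd(z,0)\qquad\text{for all }z\in(0,M).
\end{equation}

Now take $z:=Z(r(0)-\ell,0)$, which lies in $(0,M)$ for small $\ell$. For $0<\zeta\leq z$ we have $d(\zeta,0)\leq\ell$, so $R(\zeta,t_1)^m\leq Cz\ell$ by \eqref{dQ}. In other words,
\[
\varrho(\cdot,t_1)\leq h:=(Cz\ell)^{1/m}\qquad\text{on }[X(z,t_1),\infty).
\]
A mass $\zeta$ with density at most $h$ occupies a length at least $\zeta/h$. Thus $r(t_1)-X(\zeta,t_1)\geq\zeta/h$ for $\zeta\leq z$, and by \eqref{dQ} again,
\[
\frac z{2h}\leq d(z,t_1)\leq C\ell.
\]
Substituting the value of $h$ gives $z^{m-1}\leq C\ell^{m+1}$.
\end{proof}

Theorem \ref{T.nondeg} follows from Lemma \ref{L.darcy} and Theorem \ref{T.wait}. We will use it in the following form.

\begin{corollary}\label{C.bounds}
Let $0<\tau<T$ and suppose that $k(\tau)>0$, which is the case under \eqref{mass}. Then there is $z_0>0$ such that $c\leq Q\leq C$ on $(0,z_0]\times[\tau,T]$.
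\end{corollary}

\begin{proof}
Choose $z_0$ such that $Q(\cdot,\tau)\geq k(\tau)/2$ on $(0,z_0]$, and apply Lemma \ref{L.darcy}.
\end{proof}

\section{Higher Regularity}\label{s.5}

In this section we assume the hypothesis of Corollary \ref{C.bounds}. Relabel the particles by
\[
y:=z^\theta/\theta,\qquad\theta:=\frac{m-1}m,
\]
and write $q(y,t):=Q(z,t)$ and $\xi(y,t):=X(z,t)$. For some $y_0\in(0,1]$ we have $c\leq q\leq C$ on $(0,y_0]\times[\tau,T]$. From \eqref{lagr} and $R=(zq)^{1/m}$,
\begin{equation}\label{dict}
\xi_y=-q^{-1/m},\qquad\partial_x=-q^{1/m}\partial_y,\qquad u(\xi,t)=yq^\theta.
\end{equation}
By Proposition \ref{P.fund}(ii), each $\partial_y^jq$ is $C^1$ for $y>0$. Differentiating $u$ twice gives
\[
-u_x=q+\theta yq_y,\qquad u_{xx}=q^{1/m}\big(\theta yq_{yy}+(1+\theta)q_y\big).
\]
The last identity in \eqref{lagr} says that $q_t=mq(u_{xx}-B_x)$. Therefore
\begin{equation}\label{q}
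q_t=a\,(yq_{yy}+bq_y)+f,
\end{equation}
where
\[
a:=(m-1)q^{1+1/m},\qquad b:=\frac{2m-1}{m-1}>2,\qquad f:=-mq\,B_x(\xi,t).
\]
The functions $a$ and $f$ are bounded, and $\lambda:=\inf a>0$. We regard $a$ as a known coefficient and define the linear operators
\[
\cP_j:=\partial_t-a\big(y\partial_y^2+(b+j)\partial_y\big),\qquad j\geq0.
\]
For every real $s$,
\begin{equation}\label{power}
\cP_j\,y^{-s}=a\,s\,(b+j-1-s)\,y^{-s-1}.
\end{equation}
In particular $\cP_j\,y^{-j-1}>0$.

For $\sigma>0$, let $\cH^\sigma$ be the class of functions $\phi$ such that, for all $j\geq0$ and $\tau'\in(\tau,T)$,
\[
|\partial_y^j\phi|\leq C(j,\tau')\,y^{-(j-\sigma)_+}\qquad\text{on }(0,y_0]\times[\tau',T].
\]
Our aim is to show that $q\in\cH^\sigma$ for every $\sigma$.

\begin{lemma}\label{L.holder}
There is an irrational $\alpha\in(0,1)$ such that $q\in\cH^\alpha$.
\end{lemma}

\begin{proof}
Fix $t_0\in[\tau',T]$, and let $0<5h\leq\min\{y_0,\lambda(\tau'-\tau)\}$. The constants below do not depend on $t_0$ or $h$. For a function $\phi$, write $\hat\phi(y,t):=\phi(hy,t_0+ht/\lambda)$. On $(0,5]\times[-5,0]$, equation \eqref{q} becomes
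\[
\hat\cP\hat q=h\hat f/\lambda,\qquad\hat\cP:=\partial_t-(\hat a/\lambda)(y\partial_y^2+b\partial_y).
\]
The operator $\hat\cP$ is uniformly parabolic in $D:=(\frac12,2)\times(-5,0]$. Let $\omega(h)$ be the oscillation of $q$ on $(0,h]\times[t_0-h/\lambda,t_0]$.

Consider $\hat q-\inf\hat q$ and $\sup\hat q-\hat q$, with the extrema taken over $(0,5]\times[-5,0]$. One of these two non-negative functions, which we call $w$, satisfies $w(1,-4)\geq\omega(5h)/2$. By the Harnack inequality in $D$,
\[
w(1,t)\geq c_1\omega(5h)-C_1h\qquad\text{for }-3\leq t\leq0.
\]
We may take $c_1<1$ and $C_1\geq\|f\|_\infty/\lambda$. For $\eps>0$, consider on $(0,1]\times[-3,0]$ the function
\[
w+C_1h\,(t+4)-c_1\omega(5h)\,\frac{y+t+2}3+\frac\eps y.
\]
It is a supersolution of $\hat\cP$, because $\hat\cP(y+t)=1-b\hat a/\lambda<0$ and $\hat\cP y^{-1}>0$. It is non-negative for $t=-3$, for $y=1$, and for $y$ near $0$. Hence it is non-negative everywhere. Letting $\eps\to0$, we find $w\geq\frac{c_1}3\omega(5h)-4C_1h$ on $(0,1]\times[-1,0]$, and so
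\[
\omega(h)\leq\Big(1-\frac{c_1}3\Big)\omega(5h)+4C_1h.
\]
Choose an irrational $\alpha\in(0,1)$ with $5^{-\alpha}>1-\frac{c_1}3$; it does not depend on $\tau'$. Iterating the last inequality gives $\omega(h)\leq Ch^\alpha$.

It follows that $g:=h^{-\alpha}(\hat q-\hat q(1,0))$ is bounded in $D$, and $\hat\cP g=h^{1-\alpha}\hat f/\lambda$. By Theorem \ref{T.classical}(a), $\hat q$ is bounded in $C^\beta_{\loc}(D)$. By \eqref{speed} and \eqref{dict}, $\hat\xi$ is uniformly Lipschitz, with $\hat\xi_y=-h\hat q^{-1/m}$. Suppose that the $y$-derivatives of $\hat q$ up to order $j$ are bounded in $C^\beta_{\loc}(D)$. Then so are those of $\hat a$ and, by \eqref{B1}, those of $\hat f$. Theorem \ref{T.classical}(b) then bounds those of $g$, and hence of $\hat q$, up to order $j+2$. By induction, $|\partial_y^jg(1,0)|\leq C_j$ for all $j$. For $j\geq1$ this means $|\partial_y^jq(h,t_0)|\leq C_jh^{\alpha-j}$. For $y$ bounded away from $0$, the required bounds hold by continuity.
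\end{proof}

\begin{lemma}\label{L.boot}
We have $q\in\cH^{n\alpha}$ for every $n\geq1$.
\end{lemma}

\begin{proof}
Assume that $q\in\cH^\sigma$ with $\sigma=n\alpha$. Since $(i-\sigma)_++(j-\sigma)_+\leq(i+j-\sigma)_+$, the product and chain rules show that $a$ and $q^{-1/m}$ lie in $\cH^\sigma$. Then so does $\xi$, by \eqref{dict}, and so does $f$.

Fix $j\geq1$ and $\tau<t_1<\tau'<T$, and work on $(0,y_0]\times[t_1,T]$. By \eqref{q}, the function $p:=\partial_y^jq$ satisfies
\[
\cP_jp=\partial_y^jf+\sum_{i=1}^j\binom ji\,\partial_y^ia\,\Big(y\,\partial_y^{j-i+2}q+(b+j-i)\,\partial_y^{j-i+1}q\Big).
\]
The expression in parentheses is $O(y^{-(j-i+1-\sigma)_+})$. For $1\leq i\leq j$,
\[
(i-\sigma)_++(j-i+1-\sigma)_+\leq\max\{0,\ j-\sigma,\ j+1-2\sigma\}\leq(j+1-\sigma-\alpha)_+,
\]
because $\alpha\leq\min\{1,\sigma\}$. Define $s$ by $s+1=(j+1-\sigma-\alpha)_+$. Then $s<j$, and $s\neq0$ since $\alpha$ is irrational. We have shown that
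\[
|\cP_jp|\leq Cy^{-s-1},\qquad\text{and also}\qquad|p|\leq Cy^{-j}.
\]

We compare $\pm p$ with
\[
\psi:=A\,Y^{-j}+A\,\frac{y^{-s}-1}s+\eps\,y^{-j-1},\qquad Y:=y+\lambda(t-t_1).
\]
All three terms are non-negative, as $y\leq1$. Since $y\leq Y$ and $b>2$,
\[
\cP_jY^{-j}=jY^{-j-1}\Big(a(b+j)-a(j+1)\frac yY-\lambda\Big)\geq0.
\]
Together with \eqref{power}, this gives $\cP_j\psi\geq A\lambda y^{-s-1}$. Choose $A$, independently of $\eps$, so large that $\cP_j\psi\geq|\cP_jp|$, and that $AY^{-j}\geq|p|$ for $t=t_1$ and for $y=y_0$. Near $y=0$ we have $\eps y^{-j-1}\geq|p|$. The maximum principle yields $|p|\leq\psi$.

Let $\eps\to0$. For $t\geq\tau'$ the function $Y^{-j}$ is bounded, and so
\[
|p|\leq C(1+y^{-s})\leq Cy^{-(j-\sigma-\alpha)_+}.
\]
Thus $q\in\cH^{\sigma+\alpha}$. The lemma follows by induction from Lemma \ref{L.holder}.
\end{proof}

Regularity in time now follows directly from the equations.

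\begin{lemma}\label{L.time}
Let $O\subseteq\Omega\cap\{\tau<t<T\}$ be open and let $n\geq1$. Suppose that $u\in\cA^0(O)$ and $B\in\cA^n(O)$. Then $u\in\cA^{n+1}(O)$. Moreover, the paths $X(z,\cdot)$ that stay in $O$ for $\tau<t<T$ are bounded in $C^{n,1}([\tau,T])$, uniformly in $z$.
\end{lemma}

\begin{proof}
If $u\in\cA^i(O)$ with $i\leq n$, then $u_t\in\cA^i(O)$ by \eqref{pressure}, so $u\in\cA^{i+1}(O)$. Hence $u\in\cA^{n+1}(O)$ and $v\in\cA^n(O)$. With $\cD:=\partial_t+v\partial_x$, the equation $X_t=v(X,t)$ gives
\[
\partial_t^iX=(\cD^{i-1}v)(X,t)\qquad\text{for }1\leq i\leq n.
\]
Here $\cD^{i-1}v\in\cA^{n-i+1}(O)\subseteq\cA^1(O)$ is bounded and has a bounded gradient in $(x,t)$. This proves the claim.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T.local}}]
Apply Corollary \ref{C.bounds} and Lemma \ref{L.boot} with $\tau/2$ in place of $\tau$. They show that every $\partial_y^jq$ is bounded on $(0,y_0]\times[\tau,T]$. By \eqref{dict}, every
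\[
\partial_x^ju=(-q^{1/m}\partial_y)^j(yq^\theta)
\]
is bounded there too, and $cy\leq r(t)-\xi(y,t)\leq Cy$. Hence, for small $\eta$, we have $N_\eta\subseteq\Omega$ and $u\in\cA^0(N_\eta)$. The paths with small $z$ stay in $N_\eta$ and converge uniformly to $r$ as $z\to0$.

By Lemma \ref{L.B2} we may use Lemma \ref{L.time} with $n=2$. It gives $u\in\cA^3(N_\eta)$ and, letting $z\to0$, $r\in C^{2,1}([\tau,T])$. Since $N_\eta$ is a bi-Lipschitz image of a rectangle, $u\in C_x^jC_t^{2,1}(N_\eta)$ for all $j$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T.global}}]
Let $0<z<M$. Then $l(0)<X(z,0)<r(0)$, so $u_0$ has a positive lower bound near $X(z,0)$. By \eqref{speed} and Proposition \ref{P.fund}(iii), $R(z,t)>0$ for small $t>0$. By Lemma \ref{L.paths}, this holds for all $t>0$. Consequently $Z(\cdot,t)$ takes the value $z$ only at $X(z,t)$, and $u$ is positive there. Since $0<Z(\cdot,t)<M$ on $(l(t),r(t))$, we obtain $\{u(\cdot,t)>0\}=(l(t),r(t))$.

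Let $O:=\Omega\cap\{\tau<t<T\}$. Theorem \ref{T.local} applies at $r$ and, after the reflection $x\mapsto-x$, at $l$. Together with Proposition \ref{P.fund}(ii), this gives $u\in\cA^0(O)$. All paths with $0<z<M$ stay in $O$.

Suppose that $B\in\cA^n(\R\times(\tau,T))$, which is true for $n=1$. By Lemma \ref{L.time}, $u\in\cA^{n+1}(O)$, and all paths are uniformly bounded in $C^{n,1}([\tau,T])$. Their limits $l$ and $r$ therefore lie in $C^{n,1}([\tau,T])$. Finally, the formula
\[
B(x,t)=-V(x,t)-\int_0^MW(x-X(z,t),t)\,dz
\]
shows that $B\in\cA^{n+1}(\R\times(\tau,T))$. Induction on $n$ completes the proof.
\end{proof}

\begin{remark}
Condition \eqref{mass} was used only to ensure that $k>0$. For general data, let $t_*\in[0,\infty]$ be the supremum of the times $t$ such that $r$ is a streamline on $[0,t]$. By Theorem \ref{T.wait}, $k>0$ on $(t_*,\infty)$. So the conclusion of Theorem \ref{T.local} holds whenever $\tau>t_*$; in the proof, replace $\tau/2$ by a time in $(t_*,\tau)$.
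\end{remark}

\appendix

\section{Proof of Proposition \ref{P.fund}}

We treat $B$ as a given function satisfying \eqref{B1}.

\smallskip
\emph{Step 1: approximation.} For $\eps\in(0,1)$, let $\varrho_0^\eps$ be the mollification of $\varrho_0$ at scale $\eps$, plus $\eps$. Let $\varrho^\eps$ be the solution given by Theorem \ref{T.exist} with these data, where $\Phi(s)=s^m$ on the interval $[\eps e^{-LT},(\|\varrho_0\|_\infty+1)e^{LT}]$. By the maximum principle, $\varrho^\eps$ takes its values in this interval. So its pressure $u^\eps$ is positive, is bounded uniformly in $\eps$, and solves \eqref{pressure}. By Theorem \ref{T.classical}(b), we may differentiate the equation in $x$ as often as we wish for $t>0$.

\smallskip
\emph{Step 2: the estimates.} In this step we write $u$ for $u^\eps$. Set
\[
\cL:=\partial_t-(m-1)u\,\partial_x^2-(2mu_x-B)\,\partial_x.
\]
From \eqref{pressure},
\begin{align*}
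\cL u&=-(2m-1)u_x^2-(m-1)uB_x,\\
\cL u_{xx}&=(m+1)(u_{xx}^2-B_xu_{xx})-(2m-1)B_{xx}u_x-(m-1)uB_{xxx}.
\end{align*}
By Young's inequality, $w:=u_{xx}-u$ satisfies $\cL w\geq w^2-C_2^2$, with $C_2$ independent of $\eps$. The function $-1/t-C_2$ satisfies the opposite inequality, and for small $t$ it lies below the bounded function $w$. By comparison,
\[
u_{xx}\geq w\geq-1/t-C_2\geq-C/t\qquad\text{on }\R\times(0,T].
\]
Taylor's formula then gives $\|u\|_\infty\geq u(x\pm\sqrt t,t)\geq\pm\sqrt t\,u_x(x,t)-C$. Thus (i) holds for $u^\eps$, uniformly in $\eps$.

\smallskip
\emph{Step 3: convergence.} We use the standard $H^{-1}$ estimate. Let $E:=(\varrho^\eps)^m-\varrho^m$ and
\[
U(x,t):=\int_0^x(\varrho_0^\eps-\varrho_0)\,dx'+\int_0^t\big(E_x-B(\varrho^\eps-\varrho)\big)(x,s)\,ds.
\]
The equations for $\varrho^\eps$ and $\varrho$ give $U_x=\varrho^\eps-\varrho$. Hence $U_t=E_x-BU_x$ and $EU_x\geq cE^2$. With the weight $\mu:=e^{-|x|}$, we have $U,U_t\in L^2(\mu\,dx\,dt)$, and
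\[
\frac12\frac d{dt}\int U^2\mu=-\int EU_x\mu-\int EU\mu_x+\frac12\int U^2(B\mu)_x\leq C\int U^2\mu.
\]
By Gr\"onwall's inequality, $U(\cdot,t)\to0$ in $L^2(\mu\,dx)$ as $\eps\to0$, uniformly in $t\in[0,T]$. So $\varrho^\eps(\cdot,t)\to\varrho(\cdot,t)$ in distributions, uniformly in $t$. By Step 2, the functions $\varrho^\eps(\cdot,t)$ with $t\in[\tau,T]$ are equicontinuous. The convergence is therefore locally uniform on $\R\times(0,T]$. This proves the continuity of $u$ and (i).

\smallskip
\emph{Step 4: interior regularity.} Near a point of $\Omega$, the functions $u^\eps$ with small $\eps$ lie between two positive constants, and $u_x^\eps$ is uniformly bounded. They satisfy \eqref{pressure} and its derivative,
\[
(u_x)_t=(m-1)u\,(u_x)_{xx}+\big((m+1)u_x-B\big)(u_x)_x-mB_xu_x-(m-1)uB_{xx}.
\]
By Theorem \ref{T.classical}(a), $u^\eps$ and $u_x^\eps$ are locally bounded in $C^\beta$. Now apply Theorem \ref{T.classical}(b) repeatedly to \eqref{pressure}, with $a_1=(m-1)u^\eps$ and $a_2=u_x^\eps-B$. It bounds every $\partial_x^ju^\eps$ and $\partial_t\partial_x^ju^\eps$ locally in $C^\beta$. Letting $\eps\to0$ proves (ii).

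\smallskip
\emph{Step 5: positivity.} Suppose that $u_0\geq c_0>0$ on $(x_0-2\delta,x_0+2\delta)$. Since $u_x^2-Bu_x\geq-B^2/4$, equation \eqref{pressure} gives $u_t^\eps-(m-1)u^\eps u_{xx}^\eps\geq-C$. For small $\eps$, the maximum principle for $\partial_t-(m-1)u^\eps\partial_x^2$ on $[x_0-\delta,x_0+\delta]\times[0,T]$ yields
\[
u^\eps(x,t)\geq c_0\Big(1-\frac{(x-x_0)^2}{\delta^2}\Big)-At,
\]
where $A$ is large and independent of $\eps$. Letting $\eps\to0$ proves (iii). \qed

\end{document}
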